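\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
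\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Flux Periodicity $h/2e$ and Exponential Decay of Fermionic Correlations in Many-Electron Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every finite-range system of interacting lattice electrons on a ring or a torus, the grand canonical free energy at non-zero temperature is proved to be periodic in the magnetic flux with period $h/2e$, up to an error exponentially small in the circumference. The result holds in any dimension, at any coupling and in any phase. The decay length is at most of the order of the inverse temperature, which is optimal. We also show that a flux can raise the free energy appreciably only if correlations of even charge fail to decay exponentially. The proof combines a trace norm bound on the fermionic correlations between arbitrarily large regions with a variational principle for pairs of overlapping density matrices.
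\end{abstract}

\section{Introduction}
The free energy of electrons on a ring depends on the magnetic flux through the hole, and gauge invariance makes this dependence periodic with period $h/e$. Superconducting rings show the period $h/2e$, which is regarded as the signature of electron pairing. It is natural to ask whether this is a law: can some interaction between electrons produce, at non-zero temperature, a macroscopic equilibrium response of period $h/e$? An answer needs control of correlation functions at arbitrary coupling, including the ordered phases.

The half period was explained by Byers and Yang \cite{BY} and Onsager \cite{O} in terms of pairing. Yang \cite{Y} proposed off-diagonal long-range order as its general origin, and observed that such order cannot occur in the one-particle density matrix of fermions. Flux quantization has since been derived from the hypothesis of off-diagonal long-range order of pairs \cite{Se}, \cite{NSZ}. On the other hand, calculations in BCS theory find components of period $h/e$ in ground states of nodal superconductors \cite{Lo} and in small rings \cite{V}. The half period is therefore not an exact symmetry. To our knowledge it has not been proved for general interacting electrons, nor has long-range order been shown to be necessary for a flux response.

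Rigorous decay bounds on correlation functions are available in several forms. Koma and Tasaki \cite{KT} used complex gauge transformations to bound pair correlations in one and two dimensions. Kashima \cite{K} continued a boundary twist to complex values inside a convergent perturbation series. He obtained exponential decay in any dimension $d$, for interactions smaller than a constant times $\beta^{-d-1}$, where $\beta$ is the inverse temperature. That regime contains no superconductor. Hastings \cite{H} proved, with no smallness assumption, that $\av{ab}$ decays exponentially when $a$ and $b$ are distant odd operators; see \cite{HS} for long-range interactions.

Hastings' theorem suggests that the period $h/e$ should disappear, but two obstacles arise when $d\ge2$. First, it concerns a single product $ab$. Summing it over a basis of the observables of two large regions loses a factor exponential in their size. The same loss occurs in the entanglement bounds of Kuwahara and Saito \cite{KS}. Second, inserting a flux changes the Hamiltonian on a whole cross-section. Comparing the two Gibbs states directly loses a factor exponential in $\beta$ times the area of that section. At low temperature either loss exceeds the gain from the decay.

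In this paper we overcome both obstacles. We prove that adding the flux $h/2e$ changes the free energy and the local state by an amount exponentially small in the circumference (Theorem \ref{thm_flux}). Equivalently, periodic and antiperiodic boundary conditions are indistinguishable. We assume nothing about translation invariance, the size of the interaction, a gap, or uniqueness of the phase. The Hamiltonian needs to be local only on one segment of the ring. Along the way we show that all fermionic correlations between two regions of any size are exponentially small in trace norm (Theorem \ref{thm_decay}). We also bound the cost of an arbitrary flux by the correlations of even charge (Theorem \ref{thm_order}), which is a rigorous form of one direction of Yang's proposal.

Our method uses real-time locality and analytic interpolation in place of perturbation theory. We strengthen the Lieb--Robinson bound \cite{LR} by showing that its error term is a small combination of two-sided multiplications. The expansion in chains of interaction terms used for this is in the spirit of \cite{CL}. The bound gives a decomposition of the time evolution into ordered products. For spin systems such a decomposition, which strengthens \cite{HHKL}, was recently established in \cite{GM} and used there to prove the global Markov property of Gibbs states. Our Corollary \ref{cor_factor} is its fermionic counterpart, and Proposition \ref{prop_variational}, applied to the marginals of a Gibbs state, reduces to that Markov property. We claim no novelty for these two facts. We need Proposition \ref{prop_variational} for pairs of density matrices which are not known to come from a common state, and we prove it in that form. The functional appearing in it is the Markov free energy of Poulin and Hastings \cite{PH}. The use of Hirschman's lemma \cite{Hi} for entropy inequalities follows \cite{SBT}.

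The contents are arranged as follows. Section \ref{sec_results} introduces the models and states the results. Section \ref{sec_evolution} treats the time evolution. Section \ref{sec_decay} proves the decay of the fermionic correlations, and Section \ref{sec_flux} proves the results on the flux. Appendix \ref{app_strip} contains two estimates on analytic functions, and Appendix \ref{app_free} shows that the decay length has the optimal order.

\section{Model Hamiltonians and main results}\label{sec_results}

\subsection{The Hamiltonian operator}
Let $\Lambda$ be a finite set of sites, each carrying a finite positive number of fermionic modes. For $X\subset\Lambda$ let $n(X)$ be the number of modes in $X$ and let $\cA_X$ be the algebra generated by their creation and annihilation operators. It is a full matrix algebra of size $2^{n(X)}$, and $\cA:=\cA_\Lambda$ is the algebra of all operators on the Fock space. Let $N_X$ be the number operator of $X$ and $P_X:=e^{i\pi N_X}$. An operator is even (odd) if it commutes (anticommutes) with $P_\Lambda$.

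Each mode $\psi$ gives two Majorana operators $\psi+\psi^*$ and $i(\psi-\psi^*)$. A \emph{monomial} is a product of distinct Majorana operators, multiplied by a fixed phase making it self-adjoint. A monomial $\g$ satisfies $\g^2=1$, and $\supp\g$ denotes the set of sites it involves. The $4^{n(X)}$ monomials supported in $X$ form an orthonormal basis of $\cA_X$ for the normalized trace. Every even self-adjoint operator can be written as
\begin{equation}\label{eq_H}
H=\sum_{x\in\Lambda}V_x+\sum_{\g\in\cM}c_\g\g,
\end{equation}
where $V_x\in\cA_{\{x\}}$ is even and self-adjoint, $c_\g\in\R\setminus\{0\}$, and $\cM$ is a set of even monomials with $|\supp\g|\ge2$. The chemical potential is included in the $V_x$.

For $x\ne y$ let $\dist(x,y)$ be the least $m$ for which there are $\g_1,\dots,\g_m\in\cM$ with $x\in\supp\g_1$, $y\in\supp\g_m$ and consecutive supports intersecting. Put $\dist(x,x)=0$ and
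$$\partial X:=\{y\in\Lambda\mid\dist(y,X)=1\},\qquad \nu(X):=n(X)+|\partial X|.$$
Fix $J>0$ and $\beta>0$. We call a site $x$ \emph{regular} if
\begin{equation}\label{eq_regular}
\sum_{\g\in\cM:\ x\in\supp\g}|\supp\g|\,|c_\g|\le J.
\end{equation}
This puts no restriction on $V_x$. All decay rates are expressed through
\begin{equation}\label{eq_xi}
\xi:=\max\{2,\,7\beta J\}.
\end{equation}

\subsection{The magnetic flux}
\begin{definition}\label{def_segment}
Let $L\ge4$. A \emph{segment of length $L$} is a family of disjoint non-empty sets $\Lambda_1,\dots,\Lambda_L\subset\Lambda$ with the following properties, where $\Sigma:=\bigcup_{j=1}^L\Lambda_j$ and $\Lambda_0=\Lambda_{L+1}=R:=\Lambda\setminus\Sigma\neq\emptyset$.
\begin{enumerate}[(i)]
\item Every site of $\Sigma$ is regular.
\item If $\g\in\cM$ and $\supp\g$ meets $\Sigma$, then $\supp\g\subset\Lambda_j\cup\Lambda_{j+1}$ for some $j\in\{0,\dots,L\}$.
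\end{enumerate}
We set $n:=n(\Sigma)$ and $E:=\sum_{x\in\Sigma}(\|V_x\|+J)$.
\end{definition}

The set $R$ closes the ring. It may have any size, and the interactions inside it may have any strength and range. Let $K$ be the sum of those $c_\g\g$ whose support meets both $R$ and $\Lambda_1$, and define
\begin{equation}\label{eq_flux}
H(\phi):=H-K+e^{i\phi N_{\Lambda_1}}Ke^{-i\phi N_{\Lambda_1}}.
\end{equation}
We allow $\phi\in\{0,\pi\}$ for every $H$, and all $\phi\in\R$ if $H$ commutes with $N_\Lambda$. Physically $\phi$ is $2\pi$ times the flux in units of $h/e$, so that $\phi=\pi$ corresponds to $h/2e$. The operator $H(\pi)$ is the Hamiltonian with antiperiodic boundary condition. A gauge transformation moves the phase in \eqref{eq_flux} to any other pair of consecutive layers. Set
$$Z(\phi):=\Tr e^{-\beta H(\phi)},\qquad F(\phi):=-\frac1\beta\log Z(\phi),\qquad\av{O}_\phi:=\frac{\Tr(e^{-\beta H(\phi)}O)}{Z(\phi)},$$
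with traces over the whole Fock space, and write $\av{O}:=\av{O}_0$.

\begin{example}[finite-range models]
Let $H$ be any even Hamiltonian on $(\Z/\ell\Z)^d$ with uniformly bounded terms of range at most $w$. Slabs of thickness $w$ orthogonal to a coordinate axis form a segment of length $\lfloor\ell/w\rfloor-1$, with $J$ independent of $\ell$. Sectors of a hollow cylinder or of an annulus serve in the same way. Disorder, several bands, spin-orbit coupling and pairing terms are all allowed.
\end{example}

\begin{example}[the Hubbard model]\label{ex_hubbard}
On $(\Z/\ell\Z)^d$, $\ell\ge5$, take nearest and next-nearest neighbor hopping amplitudes $t,t'$, not all vanishing, and
$$V_x=U\psi_{x\uparrow}^*\psi_{x\downarrow}^*\psi_{x\downarrow}\psi_{x\uparrow}-\mu N_{\{x\}},\qquad U,\mu\in\R.$$
The hyperplanes $\Lambda_j=\{x_1=j\}$, $1\le j\le\ell-1$, form a segment. The monomial coefficients of $e^{i\theta}\psi_x^*\psi_y+\text{h.c.}$ have absolute sum at most $\sqrt2$. Hence, for all values of the flux, we may take $J=12d(|t|+(d-1)|t'|)$.
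\end{example}

\subsection{Main results}
\begin{theorem}\label{thm_flux}
Assume that $H$ has a segment of length $L$, and put
$$\Delta:=9\,n^{1/4}(n+\beta E)\,e^{-L/(16\xi)}.$$
Then
\begin{equation}\label{eq_main_free}
\beta\,|F(\pi)-F(0)|\le\Delta,
\end{equation}
and for every $O\in\cA_R$
\begin{equation}\label{eq_main_state}
|\av{O}_\pi-\av{O}_0|\le2\sqrt\Delta\,\|O\|.
\end{equation}
\end{theorem}

Since $H$ may already contain a flux, this is the periodicity with period $h/2e$. Applying it to $H(\phi)$ in Example \ref{ex_hubbard}, we obtain
\begin{corollary}\label{cor_hubbard}
For the Hubbard model in any dimension, and for all $U,\mu,\phi\in\R$ and $\beta>0$,
$$\beta\,|F(\phi+\pi)-F(\phi)|\le12\,\ell^{5d/4}\big(2+\beta(|U|+2|\mu|+J)\big)\,e^{-\ell/(16\xi)}.$$
The length $\xi$ does not depend on $U$ or $\mu$.
\end{corollary}

The next theorem does not require a segment.
\begin{theorem}\label{thm_decay}
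Let $X,W\subset\Lambda$ be non-empty and let $r\ge1$ be an integer with $\dist(X,W)\ge r$. Assume that every site $x$ with $0<\dist(x,X)<r$ is regular. Then every $O\in\cA_{X\cup W}$ with $P_XOP_X=-O$ satisfies
$$|\av{O}|\le20\,\nu(X)\,e^{-r/\xi}\,\|O\|.$$
\end{theorem}

Here $O$ is an arbitrary linear combination of correlation functions of all orders which are odd in $X$. Thus the reduced state on $X\cup W$ is close in trace norm to its conjugate by $P_X$.

To state the last result, put $r:=\lfloor L/4\rfloor$ and define two slabs of the segment by
\begin{equation}\label{eq_slabs}
B_-:=\Lambda_{r+1}\cup\dots\cup\Lambda_{2r},\qquad B_+:=\Lambda_{3r+1}\cup\dots\cup\Lambda_{4r}.
\end{equation}
If $H$ commutes with $N_\Lambda$, the amplitude for moving $q\in\Z$ electrons from $B_+$ to $B_-$ is measured by
$$m_q:=\sup\big\{|\av{O}|\ \big|\ O\in\cA_{B_-\cup B_+},\ \|O\|\le1,\ [N_{B_-},O]=qO\big\}.$$
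It vanishes for $|q|>n$.

\begin{theorem}\label{thm_order}
Assume that $H$ commutes with $N_\Lambda$ and has a segment of length $L$. For every $\phi\in\R$,
$$\beta\big(F(\phi)-F(0)\big)\le8(n+\beta E)\Big(ne^{-r/\xi}+\sum_{q\in2\Z}\Big|\sin\frac{q\phi}2\Big|\,m_q\Big)^{1/4}.$$
\end{theorem}

Theorem \ref{thm_decay} is proved in Section \ref{sec_decay}, and Theorems \ref{thm_flux} and \ref{thm_order} in Section \ref{sec_flux}.

\begin{remark}
On a torus we may take $R$ to be half of the system. Then \eqref{eq_main_state} shows that, in a suitable gauge, the expectations of all observables in that half are $h/2e$-periodic up to exponentially small errors. This includes the persistent current, and it holds even at phase coexistence. Applying \eqref{eq_main_free} in each direction in turn shows that the $2^d$ choices of periodic or antiperiodic boundary conditions have exponentially close free energies.
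\end{remark}

\begin{remark}
Fix a finite-range model and $\beta$, and suppose that $\beta(F(\phi)-F(0))\ge1$ on tori of arbitrarily large side $\ell$, as one expects in a superconductor in $d\ge3$. Theorem \ref{thm_order} then gives an even $q$ with $e^{iq\phi}\ne1$ and $m_q\ge c\,\ell^{-5d}$, where $c>0$ is independent of $\ell$. So a flux response is incompatible with exponential decay of the charged correlations, and the charge involved is even.
\end{remark}

\begin{remark}\label{rem_optimal}
For free electrons on a ring the left side of \eqref{eq_main_free} is at least $16e^{-\pi\ell/(2\beta|t|)}$; see Appendix \ref{app_free}. The order $\beta J$ of the decay length therefore cannot be improved. Fermi statistics is also essential. In the ordered phase of the Ising model a sign twist costs a free energy proportional to the cross-section.
\end{remark}

\begin{remark}
Add to a finite-range model on $(\Z/\ell\Z)^d$ a density-density pair interaction bounded by a constant times $|x-y|^{-a}$, $a>2d$. Dropping its terms of range greater than $w$ changes each $\log Z$ by $O(\ell^dw^{d-a})$. Choosing $w$ to be a small multiple of $\ell/\log\ell$, we get from Theorem \ref{thm_flux} that $F(\pi)-F(0)=O(\ell^{2d-a}(\log\ell)^{a-d})$ at fixed $\beta$. We do not treat the unscreened Coulomb interaction or the canonical ensemble, and we do not prove that any model is superconducting.
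\end{remark}

\section{Factorization of the time evolution}\label{sec_evolution}
In this section $X\subset Y\subset\Lambda$ and $r\ge2$ are such that $\dist(X,\Lambda\setminus Y)\ge r$ and every site of $Y\setminus X$ is regular. In particular $\partial X\subset Y\setminus X$. Set
$$T:=\frac{r}{4eJ},\qquad\eta:=|\partial X|e^{-r/2},\qquad\vartheta:=e^{-r/\xi}.$$
Since $8e/\pi<7$, the definition \eqref{eq_xi} gives
\begin{equation}\label{eq_theta}
\eta\le|\partial X|\,\vartheta,\qquad e^{-\pi T/(2\beta)}\le\vartheta.
\end{equation}
Let $\alpha_s(a):=e^{isH}ae^{-isH}$. Define $\alpha_s^Y$ in the same way from the sum of the terms of \eqref{eq_H} supported in $Y$.

\begin{proposition}\label{prop_evolution}
Assume $\eta\le1/2$ and $|s|\le T$. There are finitely many numbers $\lambda_k\in\mathbb C$ and unitaries $w_k\in\cA$, $u_k\in\cA_Y$ such that
\begin{equation}\label{eq_evolution}
\alpha_s(a)=\alpha_s^Y(a)+\sum_k\lambda_k\,w_k\,a\,u_k\quad(\forall a\in\cA_X),\qquad\sum_k|\lambda_k|\le2\eta\,\frac{s^2}{T^2}.
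\end{equation}
\end{proposition}

\begin{proof}
Replacing $H$ by $-H$ if necessary, we assume $s\ge0$. We enlarge the class of evolutions so that the error terms of the Lieb--Robinson expansion belong to the class again.

(Step 1) Call a piecewise constant function $G$ on $[0,s]$ \emph{admissible} if
$$G(\tau)=\sum_{x\in\Lambda}G_x(\tau)+\sum_{\g\in\cM}\theta_\g(\tau)c_\g\g,$$
where $G_x(\tau)\in\cA_{\{x\}}$ is even and self-adjoint and $\theta_\g(\tau)\in\{-1,0,1\}$. Its propagator $\alpha_{\tau,\tau'}$ is defined by $\partial_\tau\alpha_{\tau,\tau'}(a)=i[G(\tau),\alpha_{\tau,\tau'}(a)]$ and $\alpha_{\tau',\tau'}=\mathrm{id}$. For $M\subset\cM$ let $\alpha^M_{\tau,\tau'}$ be the propagator obtained by setting $\theta_\g=0$ for $\g\notin M$.

In the finite dimensional space of linear maps $\cA_X\to\cA$ we consider two sets.
\begin{itemize}
\item $\cK$ is the absolutely convex hull of the maps $a\mapsto wau$, with unitaries $w\in\cA$ and $u\in\cA_Y$.
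\item $\cT$ is the closed absolutely convex hull of the maps $a\mapsto w\,\alpha_{s,0}(vav^*)$, with unitaries $w\in\cA$, $v\in\cA_X$ and propagators $\alpha$ of admissible functions.
\end{itemize}
Both sets are compact. Both are invariant under multiplication on the left by a unitary of $\cA$, and under the substitution $a\mapsto vav^*$ with $v\in\cA_X$ unitary.

(Step 2) Fix an admissible $G$ and put $D_\g(\tau):=i\theta_\g(\tau)c_\g[\g,\,\cdot\,]$. For $M'\subset M$, Duhamel's formula has the two forms
\begin{align}
\alpha^M_{\tau,0}-\alpha^{M'}_{\tau,0}&=\sum_{\g\in M\setminus M'}\int_0^\tau\alpha^M_{\tau,\tau'}D_\g(\tau')\alpha^{M'}_{\tau',0}\,d\tau'\label{eq_duhamel1}\\
&=\sum_{\g\in M\setminus M'}\int_0^\tau\alpha^{M'}_{\tau,\tau'}D_\g(\tau')\alpha^{M}_{\tau',0}\,d\tau'.\label{eq_duhamel2}
\end{align}
Let $M_Y$ consist of the $\g\in\cM$ supported in $Y$, and let $M_\g$ consist of the elements of $M_Y$ whose support does not meet $\supp\g$. Suppose $a\in\cA_X$ and $\supp\g\cap X=\emptyset$. Then $\alpha^{M_\g}_{\tau,0}(a)$ lies in $\cA_{Y\setminus\supp\g}$ and commutes with the even operator $\g$. Hence \eqref{eq_duhamel2} gives
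\begin{equation}\label{eq_step}
D_\g(\tau)\alpha^{M_Y}_{\tau,0}(a)=\sum_{\g'\in M_Y\setminus M_\g}\int_0^\tau D_\g(\tau)\,\alpha^{M_\g}_{\tau,\tau'}\,D_{\g'}(\tau')\,\alpha^{M_Y}_{\tau',0}(a)\,d\tau'.
\end{equation}

Start from \eqref{eq_duhamel1} with $M=\cM$ and $M'=M_Y$. Apply \eqref{eq_step} to the innermost factor, and repeat until the support of the innermost monomial meets $X$. The remainder after $m$ steps is at most $C^m/m!$ with $C$ independent of $m$, so it tends to zero. We obtain, on $\cA_X$,
\begin{equation}\label{eq_chains}
\begin{split}
\alpha_{s,0}-\alpha_{s,0}^{M_Y}=\sum_{m\ge r}\ \sum_{\g_1,\dots,\g_m}\int_{s>\tau_1>\dots>\tau_m>0}&\alpha_{s,\tau_1}D_{\g_1}(\tau_1)\,\alpha^{M_{\g_1}}_{\tau_1,\tau_2}D_{\g_2}(\tau_2)\cdots\\
&\cdots D_{\g_m}(\tau_m)\,\alpha^{M_Y}_{\tau_m,0}\,d\tau_1\cdots d\tau_m.
\end{split}
\end{equation}
The sum runs over the chains with $\g_1\notin M_Y$ and $\g_2,\dots,\g_m\in M_Y$, in which consecutive supports intersect and only $\supp\g_m$ meets $X$. Such a chain joins $\Lambda\setminus Y$ to $X$, which is why $m\ge r$.

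Consecutive supports intersect inside $Y\setminus X$, and $\supp\g_m$ meets $\partial X$. Summing over $\g_1,\g_2,\dots,\g_m$ in this order and using \eqref{eq_regular} each time, we get
\begin{equation}\label{eq_count}
\sum_{\g_1,\dots,\g_m}|c_{\g_1}\cdots c_{\g_m}|\le|\partial X|\,J^m.
\end{equation}

(Step 3) Write $\Ad\g(b)=\g b\g$, so that $[\g,b]=\g\,(b-\Ad\g(b))$. Insert this in the integrand of \eqref{eq_chains} and move all the left factors $\g_j$ to the front through the automorphisms. The integrand becomes a number of modulus at most $|c_{\g_1}\cdots c_{\g_m}|$ times a sum of $2^m$ maps $a\mapsto w\,\omega(a)$. Here $w$ is unitary, and $\omega$ is a composition of propagators over consecutive intervals filling $[0,s]$, with some of the $\Ad\g_j$ inserted between them.

The automorphism $\Ad\g$ multiplies each Majorana operator by a sign. It therefore preserves every algebra $\cA_{X'}$, $X'\subset\Lambda$, and maps admissible functions to admissible functions. Commuting all the $\Ad\g_j$ to the right, we find $\omega=\alpha'_{s,0}\circ\Ad\tilde\g$, where $\alpha'$ is the propagator of an admissible function and $\tilde\g$ is a monomial. The restriction of $\Ad\tilde\g$ to the matrix algebra $\cA_X$ is an inner automorphism. Thus each of the $2^m$ maps lies in $\cT$. By \eqref{eq_chains} and \eqref{eq_count},
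\begin{equation}\label{eq_inclusion}
\alpha_{s,0}-\alpha_{s,0}^{M_Y}\in\eps\,\cT,\qquad\eps:=|\partial X|\sum_{m\ge r}\frac{(2Js)^m}{m!}.
\end{equation}
Since $r\ge2$ and $s\le T$,
$$\eps\le|\partial X|\,e^{-r}\,\frac{s^2}{T^2}\sum_{m\ge0}\frac{(2eJT)^m}{m!}=\eta\,\frac{s^2}{T^2}\le\frac12.$$

(Step 4) On $\cA_X$ the map $\alpha^{M_Y}_{s,0}$ is conjugation by a unitary of $\cA_Y$, so it belongs to $\cK$. As \eqref{eq_inclusion} holds for every admissible $G$, the invariance properties in Step 1 give $\cT\subset\cK+\frac12\cT$. Iterating this inclusion and using compactness, we get $\cT\subset2\cK$. Now \eqref{eq_inclusion} for $G=H$ shows that $\alpha_s-\alpha_s^Y\in2\eps\cK$, which is the claim.
\end{proof}

Let $\cA_X'$ denote the commutant of $\cA_X$ in $\cA$.
\begin{corollary}\label{cor_factor}
Assume $\eta\le1/2$. For every $s\in\R$ we can write $e^{-isH}=\sum_k\lambda_kv_ku_k$, with contractions $v_k\in\cA_X'$, unitaries $u_k\in\cA_Y$ and
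$$\sum_k|\lambda_k|\le\begin{cases}1+2\eta s^2/T^2&\text{if }|s|\le T,\\ 4^{n(X)}&\text{if }|s|>T.\end{cases}$$
\end{corollary}

\begin{proof}
Let $\mathbb E(b)$ be the Haar average of $a^*ba$ over the unitaries $a\in\cA_X$. This is a contractive projection onto $\cA_X'$. Put $U:=e^{-isH}$.

If $|s|\le T$, absorb $\alpha^Y_s$ into the sum in \eqref{eq_evolution}. This gives $U^*aU=\sum_k\lambda_kw_kau_k$ with the stated bound on $\sum_k|\lambda_k|$. For unitary $a$ we get $U=\sum_k\lambda_k\,a^*Uw_ka\,u_k$, and averaging over $a$ yields $U=\sum_k\lambda_k\mathbb E(Uw_k)u_k$.

For $|s|>T$ use $\cA\cong\cA_X\otimes\cA_X'$ to write $U=\sum_\g\mathbb E(U\g)\g$, where $\g$ runs over the monomials supported in $X$.
\end{proof}

\section{Exponential decay of the fermionic correlations}\label{sec_decay}
As in \cite{H}, the source of the decay is the antiperiodicity of fermionic correlation functions in imaginary time. Proposition \ref{prop_evolution} controls the short times with no loss in the dimension of the algebras. For long times we only have a bound exponential in $n(X)$, but the maximum principle lets this bound enter through its logarithm.

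\begin{proof}[Proof of Theorem \ref{thm_decay}]
We may assume $\|O\|\le1$ and $\nu(X)\vartheta\le1/2$, the claim being trivial if the latter fails. Then $\vartheta\le1/2$, $r\ge2$ and $\eta\le1/2$. The results of Section \ref{sec_evolution} apply with $Y:=\{x\mid\dist(x,X)<r\}$, which is disjoint from $W$. By \eqref{eq_theta},
\begin{equation}\label{eq_sinh}
\frac1{\sinh(\pi T/(2\beta))}\le\frac{2\vartheta}{1-\vartheta^2}\le\frac83\vartheta.
\end{equation}

(Step 1) Odd operators have zero expectation, so we may replace $O$ by its even part. Then
$$O=\sum_ia_ib_i,$$
where $a_i$ runs over the odd monomials supported in $X$ and $b_i\in\cA_W$ is odd. The operator $b_i$ is the image of $a_iO$ under the trace preserving conditional expectation onto $\cA_W$, so $\|b_i\|\le1$. Define the entire function
$$f(z):=\sum_i\av{b_i\,e^{izH}a_ie^{-izH}}.$$
H\"older's inequality for traces gives $|f(z)|\le4^{n(X)}$ for $0\le\im z\le\beta$. For real $s$,
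$$f(s)=\sum_i\av{b_i\alpha_s(a_i)},\qquad f(s+i\beta)=\sum_i\av{\alpha_s(a_i)b_i}.$$
In particular $f(i\beta)=\av{O}=-f(0)$.

(Step 2) Let $|s|\le T$. For $u\in\cA_Y$ we have $ub_i=b_iP_YuP_Y$. Hence \eqref{eq_evolution} gives
$$\sum_i\big(\alpha_s(a_i)-\alpha^Y_s(a_i)\big)b_i=\sum_k\lambda_k\,w_k\,O\,P_Yu_kP_Y,$$
and this operator has norm at most $2\eta s^2/T^2$. Applying the same argument to $O^*=-\sum_ia_ib_i^*$ and taking adjoints, we get the same bound with $b_i$ on the left. Moreover,
$$\sum_i\alpha_s^Y(a_i)b_i=\alpha_s^Y(O)=-\sum_ib_i\alpha_s^Y(a_i).$$
It follows that, for $|s|\le T$,
\begin{equation}\label{eq_boundary}
|f(s)|\le2,\qquad|f(s+i\beta)|\le2,\qquad|f(s)+f(s+i\beta)|\le4\eta\,\frac{s^2}{T^2}.
\end{equation}

(Step 3) Let $Q$ be the rectangle $|\re z|\le T/2$, $0\le\im z\le\beta$. By Lemma \ref{lem_strip} (i), \eqref{eq_sinh} and $n(X)\vartheta\le1/2$,
$$\log|f(z)|\le\log2+\frac{16\log4}{3\pi}\,n(X)\vartheta\le\log7\qquad(z\in Q).$$

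(Step 4) Integrate $f(z)/\sinh(\pi z/\beta)$ around $\partial Q$, taking principal values at the poles $0$ and $i\beta$. The residues there are $\beta f(0)/\pi$ and $-\beta f(i\beta)/\pi$, so the integral has modulus $2\beta|\av{O}|$. By \eqref{eq_boundary} the two horizontal sides together contribute
$$\left|\int_{-T/2}^{T/2}\frac{f(s)+f(s+i\beta)}{\sinh(\pi s/\beta)}\,ds\right|\le\int_{-T/2}^{T/2}\frac{4\eta s^2}{T^2}\,\frac{\beta}{\pi|s|}\,ds=\frac{\eta\beta}\pi.$$
On the vertical sides $|\sinh(\pi z/\beta)|\ge\sinh(\pi T/(2\beta))$, so each contributes at most $7\beta\cdot\frac83\vartheta$. Therefore
$$|\av{O}|\le\frac{\eta}{2\pi}+\frac{56}3\vartheta\le20\,\nu(X)\,\vartheta.\qedhere$$
\end{proof}

\section{Flux periodicity of the free energy}\label{sec_flux}
We cut the ring into two overlapping arcs. On one arc we keep the Gibbs state without flux, and on the other we apply a gauge transformation to it. The two pieces have the right energy for $H(\phi)$, and for $\phi=\pi$ Theorem \ref{thm_decay} shows that they almost agree on the overlap. The next subsection turns such a pair into a lower bound on $Z(\phi)$, without constructing a global state from it.

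\subsection{A lower bound on the partition function}
Let $\Lambda=X\cup B\cup C$ be a partition. We use the Jordan--Wigner representation in which the modes of $X$ come first, then those of $B$, then those of $C$. The Fock space is then $\cH_X\otimes\cH_B\otimes\cH_C$. The algebras $\cA_X$ and $\cA_{X\cup B}$ consist of all operators on $\cH_X$ and on $\cH_X\otimes\cH_B$ respectively, and $\cA_X'$ consists of all operators on $\cH_B\otimes\cH_C$. The even elements of $\cA_B$ and $\cA_{B\cup C}$ are exactly the even operators on $\cH_B$ and on $\cH_B\otimes\cH_C$. Below $\Tr_X$, $\Tr_C$ are ordinary partial traces, $\|\cdot\|_p$ is the Schatten norm, and $S(\sigma):=-\Tr\sigma\log\sigma$.

\begin{proposition}\label{prop_variational}
Assume that $\dist(X,C)\ge r$, that every site of $B$ is regular, and that $\nu(X)e^{-r/\xi}\le1/2$. Write $H=H_1+H_2$ with self-adjoint $H_1$ on $\cH_X\otimes\cH_B$ and $H_2$ on $\cH_B\otimes\cH_C$. Let $\sigma_1$ and $\sigma_2$ be invertible density matrices on these two spaces such that $\Tr_X\sigma_1=\Tr_C\sigma_2=:\sigma_B$. Then
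\begin{equation}\label{eq_variational}
\begin{split}
\log\Tr e^{-\beta H}\ge{}&S(\sigma_1)+S(\sigma_2)-S(\sigma_B)\\
&-\beta\Tr\sigma_1H_1-\beta\Tr\sigma_2H_2-3\nu(X)e^{-r/\xi}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The hypothesis implies $\vartheta\le1/2$, $r\ge2$ and $\eta\le1/2$, so Section \ref{sec_evolution} applies with $Y:=X\cup B$. Let $Z:=\Tr e^{-\beta H}$, $\rho:=e^{-\beta H}/Z$ and
$$f(z):=\Tr\big(\rho^z\,\sigma_1^{1-z}\,\sigma_B^{z-1}\,\sigma_2^{1-z}\big).$$
This function is entire and bounded on $0\le\re z\le1$.

(Step 1) The operator $\sigma_1\sigma_B^{-1}\sigma_2$ has partial trace $\sigma_1$ over $\cH_C$ and partial trace $\sigma_2$ over $\cH_X$. Hence $f(0)=1$. Differentiating and using $\log\rho=-\beta H_1-\beta H_2-\log Z$, we obtain in the same way
\begin{equation}\label{eq_derivative}
f'(0)=-\log Z-\beta\Tr\sigma_1H_1-\beta\Tr\sigma_2H_2+S(\sigma_1)-S(\sigma_B)+S(\sigma_2).
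\end{equation}
We must show that $f'(0)\le3\nu(X)\vartheta$.

(Step 2) For real $y$, $f(1+iy)$ is the trace of $\rho$ times a unitary, so $|f(1+iy)|\le1$.

On the imaginary axis we have $\rho^{iy}=Z^{-iy}e^{-i\beta yH}$, to which we apply Corollary \ref{cor_factor}. Consider one term $vu$, where $u$ acts on $\cH_X\otimes\cH_B$ and $v$ on $\cH_B\otimes\cH_C$. With the contractions $u':=u\sigma_1^{-iy}$ and $v':=\sigma_2^{-iy}v$, cyclicity of the trace gives
$$\Tr\big(vu\,\sigma_1^{1-iy}\sigma_B^{iy-1}\sigma_2^{1-iy}\big)=\Tr_B\big(A_1\sigma_B^{iy}A_2\big),$$
where
$$A_1:=\Tr_X(u'\sigma_1)\,\sigma_B^{-1/2},\qquad A_2:=\sigma_B^{-1/2}\,\Tr_C(\sigma_2v').$$
For any operator $b$ on $\cH_B$,
$$|\Tr_B(A_1b)|=\big|\Tr\big(u'\sigma_1\sigma_B^{-1/2}b\big)\big|\le\|u'\sigma_1^{1/2}\|_2\,\|\sigma_1^{1/2}\sigma_B^{-1/2}b\|_2\le\|b\|_2,$$
because $\Tr_X\sigma_1=\sigma_B$. Thus $\|A_1\|_2\le1$, and likewise $\|A_2\|_2\le1$. Each term therefore has modulus at most one, and $|f(iy)|\le e^{\kappa(y)}$ with
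$$\kappa(y):=\begin{cases}2\eta\beta^2y^2/T^2&\text{if }|y|\le T/\beta,\\ n(X)\log4&\text{if }|y|>T/\beta.\end{cases}$$

(Step 3) We apply Lemma \ref{lem_strip} (ii). For $|y|\le T/\beta$ we use $2(\cosh\pi y-1)\ge\pi^2y^2$, and for $|y|>T/\beta$ we integrate exactly. This gives
$$f'(0)\le\frac{4\eta\beta}{\pi T}+\frac{2n(X)\log4}{e^{\pi T/\beta}-1}.$$
By \eqref{eq_theta} and $\vartheta\le1/2$ we have $\pi T/\beta\ge2\log2$ and $(e^{\pi T/\beta}-1)^{-1}\le\frac23\vartheta$. The two terms are thus at most $3|\partial X|\vartheta$ and $2n(X)\vartheta$.
\end{proof}

\subsection{The cost of a flux}
From now on $H$ has a segment of length $L$ and $r=\lfloor L/4\rfloor$. With the slabs \eqref{eq_slabs}, put
$$X:=\Lambda_{2r+1}\cup\dots\cup\Lambda_{3r},\qquad B:=B_-\cup B_+,\qquad C:=\Lambda\setminus(X\cup B).$$
By Definition \ref{def_segment}, $\dist(X,C)\ge r$ and $\dist(B_-,B_+)\ge r$, and all sites at distance less than $r$ from $B_-$ lie in $\Sigma$. Also $\nu(X)\le n$ and $\nu(B_-)\le n$. We write
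$$p:=ne^{-r/\xi},\qquad\delta(\phi):=\sup_{O\in\cA_B,\ \|O\|\le1}\big|\av{O-e^{-i\phi N_{B_-}}Oe^{i\phi N_{B_-}}}\big|.$$

\begin{lemma}\label{lem_twist}
If $p\le1/2$, then for every allowed $\phi$
$$\log Z(0)-\log Z(\phi)\le3p+3(n+\beta E)\,\delta(\phi)^{1/4}.$$
\end{lemma}

\begin{proof}
(Step 1) Let $H_1$ be the sum of the terms of \eqref{eq_H} whose support meets $X$, and let $H_2:=H-H_1$. Then $H_1\in\cA_{X\cup B}$, $H_2\in\cA_{B\cup C}$ and $\|H_1\|\le E$. Put $\Gamma:=\Lambda_1\cup\dots\cup\Lambda_{2r}$ and $g:=e^{i\phi N_\Gamma}$. We claim that
\begin{equation}\label{eq_gauge}
H(\phi)=H_1+gH_2g^*.
\end{equation}
Indeed, the only terms of $H_2$ meeting both $\Gamma$ and its complement are those of $K$, and on them $g$ acts as $e^{i\phi N_{\Lambda_1}}$. The remaining terms are left unchanged. For $\phi=\pi$ this holds because they are even. If $H$ commutes with $N_\Lambda$, it holds because gauge transformations preserve the span of the monomials with a given support, so that the part of $H$ with a given support commutes with $N_\Lambda$.

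The operator $H(\phi)$ differs from $H$ only by terms supported in $R\cup\Lambda_1\subset C$. Hence Proposition \ref{prop_variational} applies to $H(\phi)$ with the splitting \eqref{eq_gauge}.

(Step 2) Let $\rho:=e^{-\beta H}/Z(0)$, with marginals $\rho_{XB}$, $\rho_{BC}$, $\rho_B$, all of them invertible. Define
$$\sigma_2:=g\rho_{BC}g^*,\qquad\sigma_B:=\Tr_C\sigma_2=e^{i\phi N_{B_-}}\rho_Be^{-i\phi N_{B_-}}.$$
Since $\sigma_B-\rho_B$ is even, its trace norm is attained on an even operator, and so $\|\sigma_B-\rho_B\|_1\le\delta(\phi)$.

To make the overlap exact, let $A:=\sigma_B^{1/2}\rho_B^{-1/2}$ and $\sigma_1:=A\rho_{XB}A^*$. This is an invertible density matrix with $\Tr_X\sigma_1=\sigma_B$. Put $\tau:=\frac12\|\sigma_1-\rho_{XB}\|_1\le1$. By the Cauchy--Schwarz inequality and the Powers--St{\o}rmer inequality \cite{PS},
$$\tau\le\|(A-1)\rho_{XB}^{1/2}\|_2=\|\sigma_B^{1/2}-\rho_B^{1/2}\|_2\le\|\sigma_B-\rho_B\|_1^{1/2}\le\delta(\phi)^{1/2}.$$

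The Fannes--Audenaert inequality \cite{Au} says that two density matrices of size $D$ at trace distance $\tau$ have entropies differing by at most $\tau\log D+h_2(\tau)$, where $h_2(\tau)\le2\sqrt\tau$ is the binary entropy. Here $D\le2^n$. Using also $\tau\le\sqrt\tau$, we obtain
\begin{equation}\label{eq_continuity}
\begin{split}
&|S(\sigma_1)-S(\rho_{XB})|+\beta\,|\Tr(\sigma_1-\rho_{XB})H_1|\\
&\qquad\le(n+2+2\beta E)\sqrt\tau\le3(n+\beta E)\,\delta(\phi)^{1/4}.
\end{split}
\end{equation}

(Step 3) We have $S(\sigma_2)=S(\rho_{BC})$, $S(\sigma_B)=S(\rho_B)$ and $\Tr\sigma_2gH_2g^*=\av{H_2}$. Inserting these and \eqref{eq_continuity} in \eqref{eq_variational} for $H(\phi)$, we get
$$\log Z(\phi)\ge S(\rho_{XB})+S(\rho_{BC})-S(\rho_B)-\beta\av{H}-3p-3(n+\beta E)\,\delta(\phi)^{1/4}.$$
Strong subadditivity \cite{LRu} gives $S(\rho_{XB})+S(\rho_{BC})-S(\rho_B)\ge S(\rho)$, and $S(\rho)-\beta\av{H}=\log Z(0)$.
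\end{proof}

\subsection{Proof of the main theorems}
Put $m(\phi):=\sum_{q\in2\Z}|\sin(q\phi/2)|\,m_q$ if $H$ commutes with $N_\Lambda$, and $m(\pi):=0$ in all cases.

\begin{proof}[Proof of Theorem \ref{thm_order}]
We prove, for every allowed $\phi\neq0$, that
\begin{equation}\label{eq_final}
\log Z(0)-\log Z(\phi)\le8(n+\beta E)\big(p+m(\phi)\big)^{1/4}.
\end{equation}
The left side is at most $\beta\|H(\phi)-H\|\le2\beta E$. This settles the case $p>1/40$, so assume $p\le1/40$.

Let $O\in\cA_B$ with $\|O\|\le1$. Split it as $O=O_++O_-$, where $P_{B_-}O_\pm P_{B_-}=\pm O_\pm$ and $\|O_\pm\|\le1$. By Theorem \ref{thm_decay} for the regions $B_-$ and $B_+$, the part $O_-$ contributes at most $40p$ to $\delta(\phi)$.

The part $O_+$ contributes nothing if $\phi=\pi$. In general $O_+=\sum_{q\in2\Z}O_q$, where $O_q$ is a Fourier coefficient of $\theta\mapsto e^{i\theta N_{B_-}}Oe^{-i\theta N_{B_-}}$. It satisfies $\|O_q\|\le1$ and $[N_{B_-},O_q]=qO_q$, so it contributes at most $|1-e^{-iq\phi}|\,m_q$. Hence
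$$\delta(\phi)\le40p+2m(\phi).$$
Lemma \ref{lem_twist} now gives \eqref{eq_final}, since $3\cdot40^{-3/4}+3\cdot40^{1/4}<8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flux}]
The operator $H(\pi)$ differs from $H$ only in the signs of some $c_\g$. It has the same segment with the same $n$, $E$ and $J$, and twisting it by $\pi$ gives back $H$. Applying \eqref{eq_final} with $\phi=\pi$ to both operators, we get
$$|\log Z(\pi)-\log Z(0)|\le8(n+\beta E)\,n^{1/4}e^{-r/(4\xi)}.$$
Since $r\ge(L-3)/4$ and $\xi\ge2$, this is at most $\Delta$, which proves \eqref{eq_main_free}.

The functional $\av{\cdot}_\pi-\av{\cdot}_0$ is Hermitian and vanishes on odd operators. It therefore suffices to prove \eqref{eq_main_state} for even self-adjoint $O\in\cA_R$ with $\|O\|\le1$. For every real $y$ the operator $H+yO/\beta$ has the same segment with the same $n$, $E$ and $J$. By \eqref{eq_main_free} the function
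$$k(y):=\log\Tr e^{-\beta H(\pi)-yO}-\log\Tr e^{-\beta H-yO}$$
satisfies $|k(y)|\le\Delta$. The second derivative of each logarithm is a Duhamel variance of $O$ and lies in $[0,1]$, so $|k''|\le1$. Taylor's formula gives $|k'(0)|\le2\Delta/y+y/2$ for every $y>0$. Choosing $y=2\sqrt\Delta$ and noting that $k'(0)=\av{O}_0-\av{O}_\pi$, we obtain \eqref{eq_main_state}.
\end{proof}

\appendix

\section{Analytic functions in a strip}\label{app_strip}
\begin{lemma}\label{lem_strip}
Let $f$ be an entire function.
\begin{enumerate}[(i)]
\item Assume that $|f|\le D$ on the strip $0\le\im z\le\beta$, where $D\ge1$, and that $|f|\le2$ at the boundary points with $|\re z|\le T$. Then at the points of the strip with $|\re z|\le T/2$,
$$\log|f(z)|\le\log2+\frac{2\log D}{\pi\sinh(\pi T/(2\beta))}.$$
\item Assume that $f$ is bounded on $0\le\re z\le1$, that $f(0)=1$, and that $|f(1+iy)|\le1$ and $|f(iy)|\le e^{\kappa(y)}$ for real $y$, where $\kappa\ge0$. Then
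$$\re f'(0)\le\int_\R\frac{\pi\,\kappa(y)}{2(\cosh\pi y-1)}\,dy.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\log|f|$ is subharmonic and bounded above in the strip. It is therefore dominated by the integral of its boundary values against harmonic measure.

(i) Seen from $x+iy$ with $x<T$, the part $\re z>T$ of the boundary has harmonic measure
$$\frac1\pi\arctan\frac{\sin(\pi y/\beta)}{\sinh(\pi(T-x)/\beta)}.$$
For $|x|\le T/2$ this is at most $(\pi\sinh(\pi T/(2\beta)))^{-1}$. The same bound holds for the part $\re z<-T$.

(ii) For $0<\theta<1$ the Poisson kernel of the strip gives Hirschman's inequality \cite{Hi}
$$\log|f(\theta)|\le\int_\R\frac{\sin(\pi\theta)\,\kappa(y)}{2(\cosh\pi y-\cos\pi\theta)}\,dy\le\theta\int_\R\frac{\pi\,\kappa(y)}{2(\cosh\pi y-1)}\,dy.$$
Divide by $\theta$ and let $\theta\searrow0$.
\end{proof}

\section{Free electrons on a ring}\label{app_free}
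We verify Remark \ref{rem_optimal}. In Example \ref{ex_hubbard} take $d=1$, $U=\mu=0$ and $\ell\in4\Z$. The one-particle energies are $\epsilon_k=-2t\cos k$, where $k\in(2\pi\Z+\phi)/\ell$ modulo $2\pi$, and they sum to zero. With $\omega$ running over the positive odd multiples of $\pi/\beta$,
$$1+e^{-\beta\epsilon}=2e^{-\beta\epsilon/2}\prod_\omega\Big(1+\frac{\epsilon^2}{\omega^2}\Big).$$
Define $\kappa_\omega>0$ by $\sinh\kappa_\omega=\omega/(2|t|)$. The Chebyshev polynomial $T_\ell$ satisfies $\prod_k(2x-2\cos k)=2T_\ell(x)-2\cos\phi$ and $T_\ell(i\sinh\kappa)=\cosh\ell\kappa$. Hence
$$\prod_k(\omega^2+\epsilon_k^2)=4t^{2\ell}(\cosh\ell\kappa_\omega-\cos\phi)^2.$$
Counting both spins, and using $\log\coth(x/2)\ge2e^{-x}$ and $\kappa_{\pi/\beta}\le\pi/(2\beta|t|)$, we obtain
$$\log Z(\pi)-\log Z(0)=8\sum_\omega\log\coth\frac{\ell\kappa_\omega}2\ge16\,e^{-\pi\ell/(2\beta|t|)}.$$

\end{document}
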